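\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{maincor}[main]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\TT{\mathbb T}\def\RR{\mathbb R}\def\ZZ{\mathbb Z}\def\QQ{\mathbb Q}
\def\EE{\mathbb E}\def\PP{\mathbb P}
\def\cA{\mathcal A}\def\cD{\mathcal D}\def\cE{\mathcal E}\def\cF{\mathcal F}
\def\cG{\mathcal G}\def\cP{\mathcal P}\def\cQ{\mathcal Q}\def\cS{\mathcal S}
\def\vep{\varepsilon}\def\mm{\mathfrak m}\def\nn{\mathsf n}
\def\tphi{\tilde\phi}\def\MI{\mathrm I}
\newcommand{\Leb}{\operatorname{vol}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spr}{\operatorname{sp}}

\title[Transverse properties of center foliations]{Ergodicity and transverse absolute continuity of center foliations}
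\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a partially hyperbolic diffeomorphism of the $3$-torus isotopic to an automorphism with eigenvalues $|\lambda_1|<1<\lambda_2<\lambda_3$. Viana and Yang proved that ergodic measures with entropy above $\log\lambda_3$ have non-atomic disintegration along the center foliation. Under the same hypothesis, we show that the sets saturated by center leaves are exactly those of the Pinsker algebra. For Gibbs states, we prove that $\log\lambda_3$ is also the exact threshold for the quotient measure on the center leaves of a center-unstable leaf to be absolutely continuous. This last property fails for some ergodic measures of almost maximal entropy.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A foliation splits a measure into conditional measures on the leaves and a quotient measure on the space of leaves. For center foliations of partially hyperbolic diffeomorphisms, most of the existing theory concerns the conditional measures. Here we study the quotient, for diffeomorphisms of the $3$-torus isotopic to an Anosov map. We first recall the setting and what is known.

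\subsection{Derived from Anosov maps}

Let $A$ be an automorphism of $\TT^3$ with real eigenvalues
$$
|\lambda_1|<1<\lambda_2<\lambda_3
$$
and eigenspaces $E_1,E_2,E_3$. Let $\cD(A)$ be the set of $C^1$ diffeomorphisms isotopic to $A$ that are \emph{partially hyperbolic}: they have a dominated splitting into line bundles $E^{ss}\oplus E^c\oplus E^{uu}$, the first uniformly contracted and the last uniformly expanded. By Potrie~\cite{Pot15}, each $f\in\cD(A)$ has invariant center, center-stable and center-unstable foliations $\cF^c$, $\cF^{cs}$, $\cF^{cu}$. By Franks~\cite{Fra70}, $\phi\circ f=A\circ\phi$ for a continuous surjection $\phi$ having a lift $\tphi$ at bounded distance from the identity.

Let $\ell$ be a linear form with kernel $E_1\oplus E_2$. The function $\ell\circ\tphi$ identifies the space of center leaves inside any center-unstable leaf with $\RR$, up to a translation (see Section~\ref{s.semi}). We call the corresponding Lebesgue measure $\mm$ the \emph{Margulis transverse measure}. It is invariant under center holonomy, and $f$ multiplies it by $\lambda_3$. See Buzzi, Shi, Yang, Yang~\cite{BSYY} for general constructions of this kind.

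\subsection{Center foliations: (non-)atomic disintegration}

Shub, Wilkinson~\cite{SW00} and Ruelle, Wilkinson~\cite{RW01} discovered that volume may stably have atomic conditional measures on center leaves. Avila, Viana, Wilkinson~\cite{AVW15} showed that, near time-one maps of geodesic flows on negatively curved surfaces, the only alternative is Lebesgue disintegration. In Anosov isotopy classes, atomic disintegration was found by Ponce, Tahzibi, Var\~ao~\cite{PTV14}, and intermediate behavior by Var\~ao~\cite{Var16}.

Our starting point is the criterion of Viana, Yang~\cite[Theorem~A]{VY}: \emph{if $\mu$ is ergodic for $f\in\cD(A)$ and $h_\mu(f)>\log\lambda_3$, then any set of full measure has uncountable intersection with the center leaf of $\mu$-almost every point.} They also proved that the center exponent is positive when $f$ is $C^2$. The work of Tahzibi, Zhang~\cite{TZ} extends that to $C^1$ maps.

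The criterion leaves two questions about the space of leaves. Which measurable sets are unions of center leaves? And which center leaves does a set of full measure meet?

\subsection{Statement of main results}

Call a measurable set \emph{center-saturated} if, after restriction to some set of full measure, it is a union of center leaves. The \emph{Pinsker algebra} is the largest invariant $\sigma$-algebra with zero entropy.

\begin{main}\label{A}
Let $\mu$ be an ergodic probability measure of $f\in\cD(A)$ with $h_\mu(f)>\log\lambda_3$. Then a measurable set is center-saturated if and only if it belongs to the Pinsker algebra of $(f,\mu)$. In particular, the center foliation is ergodic for $\mu$ if and only if $(f,\mu)$ is a Kolmogorov system.
\end{main}

By~\cite[Propositions~2.5 and~2.7]{VY}, the criterion of Viana and Yang amounts to saying that \emph{some} measurable set is not center-saturated. Theorem~\ref{A} says, under the same hypothesis, that there are as few center-saturated sets as possible: each of them is a union of entire center-unstable leaves, up to measure zero. The bound $\log\lambda_3$ is sharp, because of the atomic examples recalled in~\cite{VY}.

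For the second question, call $\mu$ a \emph{Gibbs state} if it is ergodic and $\phi_*\mu$ is the equilibrium state of $A$ for a H\"older potential. These are the measures studied by Crisostomo, Tahzibi~\cite{CT19}. When $f$ is Anosov they are all the equilibrium states of $f$ for H\"older potentials. For them, ``almost every center leaf'' can be understood with respect to a measure that does not depend on $\mu$.

\begin{main}\label{B}
Let $\mu$ be a Gibbs state of $f\in\cD(A)$.
\begin{itemize}
\item[(a)] If $h_\mu(f)>\log\lambda_3$, then the conditional measures of $\mu$ on center-unstable plaques project along $\cF^c$ to measures absolutely continuous with respect to $\mm$. Moreover, if $\mu(Z)=1$ then, for $\mu$-almost every $x$, the set $Z$ has uncountable intersection with $\mm$-almost every center leaf of $\cF^{cu}(x)$.
\item[(b)] If $h_\mu(f)\le\log\lambda_3$, then some set of full $\mu$-measure is disjoint from $\mm$-almost every center leaf of every center-unstable leaf.
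\end{itemize}
\end{main}

\begin{maincor}\label{C}
Let $f\in\cD(A)$ be $C^2$ and volume-preserving. If $h_{\Leb}(f)>\log\lambda_3$, then every measurable union of center leaves has zero or full volume. If $f$ is Anosov, then $h_{\Leb}(f)>\log\lambda_3$ holds if and only if volume and the measure of maximal entropy have the same null sets among Borel unions of center-stable leaves.
\end{maincor}

One would like Theorem~\ref{B}(a) to hold for all ergodic measures, as Theorem~\ref{A} does. That is false, and raising the entropy threshold does not help:

\begin{main}\label{D}
For every $f\in\cD(A)$ and $\vep>0$ there is an ergodic measure with entropy larger than $h_{\rm top}(f)-\vep$ whose support is disjoint from $\mm$-almost every center leaf of every center-unstable leaf.
\end{main}

We do not know whether the conclusion of Theorem~\ref{B}(a) holds for the volume measure of a non-Anosov map with $h_{\Leb}(f)>\log\lambda_3$.

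The proofs rest on the fact that $\ell\circ\tphi$ is a power series in $\lambda_3^{-1}$ with algebraic digits. Theorem~\ref{A} comes from a version, relative to a factor, of the dimension theorems of Hochman~\cite{Hoc14} and Jordan, Rapaport~\cite{JR21}. Theorem~\ref{B} needs more than dimension. The closest result is the recent proof of absolute continuity above the entropy threshold for algebraic non-Salem Bernoulli convolutions~\cite{BC26}. There the digits are independent, whereas ours have dependence of infinite range, and we do not use that result. We follow Shmerkin~\cite{Shm14} in separating a convolution factor of full dimension from one with Fourier decay, after a disintegration in the spirit of Galicer, Saglietti, Shmerkin, Yavicoli~\cite{GSSY}. No power Fourier decay is available here. It is replaced by the count of exceptional frequencies in Section~\ref{s.count}.

\section{Saturated sets for the linear model}\label{s.sat}

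The goal of this section is the following statement.

\begin{theorem}\label{t.sat}
Let $\nu$ be an ergodic measure of $A$ with $h_\nu(A)>\log\lambda_3$. Then the invariant $\sigma$-algebra of center-saturated sets has zero entropy.
\end{theorem}

\subsection{Coding the transverse coordinate}\label{ss.coding}

The characteristic polynomial of each $A^n$, $n\ge1$, is irreducible, since it has no root $\pm1$. So $\ell$ is injective on $\ZZ^3$, and we may normalize it so that $\ell(\ZZ^3)\subset\QQ(\lambda_3)$.

Take a Markov partition into small rectangles $R_i$, with lifts $\tilde R_i\subset\RR^3$ (see~\cite{Bow75}). It gives a mixing subshift of finite type $(\Sigma,S)$ and a finite-to-one coding $\Pi:\Sigma\to\TT^3$. Let $\tilde\Pi(x)\in\tilde R_{x_0}$ be the lift of $\Pi(x)$. The vector $A\tilde\Pi(x)-\tilde\Pi(Sx)\in\ZZ^3$ depends only on $(x_0,x_1)$. Hence
\begin{equation}\label{eq.X}
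X(x):=\ell(\tilde\Pi(x))=\sum_{j\ge0}d(x_j,x_{j+1})\lambda_3^{-j},\qquad\text{with } d(\cdot,\cdot)\in\QQ(\lambda_3).
\end{equation}
We use two properties of this coding.
\begin{itemize}
\item[(C1)] The past $(x_j)_{j\le0}$ determines $\tilde\Pi(x)$ modulo $E_2\oplus E_3$. Thus the past and $X(x)$ together determine the center leaf of $\Pi(x)$.
\item[(C2)] An admissible word $x_0\dots x_n$ is determined by $x_0$, $x_n$ and the sum of the first $n$ terms of \eqref{eq.X}.
\end{itemize}
To see (C2), note that the sum determines $A^n\tilde\Pi(x)-\tilde\Pi(S^nx)$. Take two words with the same data, and points $p,p'\in\tilde R_{x_0}$ following them. Then $A^np$ and $A^np'$ lie in the same lift of $R_{x_n}$. By the Markov property, the point $(p+E_2\oplus E_3)\cap(p'+E_1)$ follows both words. Such points fill a set with non-empty interior as $p,p'$ vary, so the words coincide.

\subsection{Main proposition}

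Let $\theta,\tau,\sigma$ be the powers of $\lambda_3,\lambda_2,\lambda_1$ with a common positive integer exponent. They are conjugate algebraic units. So, for a Laurent polynomial $a$ with integer coefficients, either $a$ vanishes at all three or
\begin{equation}\label{eq.norm}
|a(\theta)\,a(\tau)\,a(\sigma)|\ge1 .
\end{equation}
Moreover, only finitely many elements of $\ZZ[\theta]$ have all their conjugates below a given bound.

A \emph{cell of level $n\in\ZZ$} is a dyadic interval of length $2^{\lfloor n\log_2\theta\rfloor}$, and $[s]_n$ denotes the one containing $s$. We write $H$ for Shannon entropy and $\MI$ for mutual information. The letters $C$ and $c$ denote positive constants that may change from line to line. We often use that variables which determine each other up to boundedly many choices have the same entropy up to $O(1)$.

\begin{proposition}\label{p.dim}
Consider an invertible ergodic transformation $S$ of a standard probability space, an invariant $\sigma$-algebra $\cE$, and a process $d_j=d_0\circ S^j$ with finitely many values in $\QQ(\theta)$. Put $Y=\sum_{j\ge0}d_j\theta^{-j}$ and $u_n=\sum_{0\le j<n}d_j\theta^{-j}$. Then
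$$
\alpha=\lim_n\tfrac1nH([Y]_{-n}\mid\cE)
$$
exists and is at most $\log\theta$. If $\liminf_n\frac1nH(u_n\mid\cE)>\alpha$, then $\alpha=\log\theta$.
\end{proposition}

\subsection{Auxiliary lemmas}

The \emph{total correlation} of finitely valued variables $Z_1,\dots,Z_l$, given a variable or $\sigma$-algebra $\xi$, is $\sum_iH(Z_i\mid\xi)-H(Z_1,\dots,Z_l\mid\xi)$. The first lemma uses conditionally independent trials, as in Tao~\cite{Tao10}.

\begin{lemma}\label{l.chain}
Let $w,v,\zeta$ be random variables, the first two finitely valued, and let $K\ge1$. There are variables $v_0$ and $w_i,w_i',\zeta_i,v_i$, $1\le i\le K$, such that, given $\xi$:
\begin{itemize}
\item[(a)] each $(w_i,v_{i-1},\zeta_i)$ and each $(w_i',v_i,\zeta_i)$ has the law of $(w,v,\zeta)$;
\item[(b)] for $e=0$ and for $e=K$, the total correlation of $v_e,w_1,w_1',\dots,w_K,w_K'$ is at most $K\big(\MI(w;v\mid\xi)+\MI(w;\zeta\mid\xi)\big)$.
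\end{itemize}
\end{lemma}

\begin{proof}
Given $\xi$, draw $v_0$. Then successively draw $(w_i,\zeta_i)$ from its conditional law given $v_{i-1}$, and $(w_i',v_i)$ from its conditional law given $\zeta_i$. The variable $w_i$ depends on the earlier ones only through $v_{i-1}$, and $w'_i$ only through $\zeta_i$. The chain rule and the data processing inequality give (b) for $e=0$. The construction is reversible, which gives the case $e=K$.
\end{proof}

\begin{lemma}\label{l.local}
Let $Z_1,\dots,Z_l$ have total correlation $\Gamma$ given $\xi$. Let $Z_i^t$, $t\ge0$, be functions of $Z_i$ such that $Z_i^{t+1}$ determines $Z_i^t$, and let $\cG_t=(\xi,Z_1^t,\dots,Z_l^t)$. Let $\Gamma_t$ be the mean relative entropy of the law of $(Z_i^{t+1})_i$ given $\cG_t$ with respect to the product of the laws of the $Z_i^{t+1}$ given $(\xi,Z_i^t)$. Then $\sum_t\Gamma_t\le\Gamma$.
\end{lemma}

\begin{proof}
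$\Gamma_t$ is the total correlation of $(Z_i^{t+1})_i$ minus that of $(Z_i^t)_i$, and these lie in $[0,\Gamma]$.
\end{proof}

Define the \emph{spread} of a real variable at level $n$ by $\spr_n(Z)=1-\sup_y\PP(y\le Z\le y+\theta^n)$. If $Z$ is confined to a cell of level $n+r$, then
\begin{equation}\label{eq.spread}
H([Z]_n)\le C+\spr_n(Z)\,r\log\theta .
\end{equation}

\begin{lemma}\label{l.sums}
Let $Z=\sum\pm Z_i$ be a finite sum of independent variables, and put $s=\sum\spr_n(Z_i)$.
\begin{itemize}
\item[(a)] $Z$ lies in any given interval of length $\theta^n$ with probability at most $C(1+s)^{-1/2}$.
\item[(b)] If each $Z_i$ is confined to a cell of level $n+r$ and $s\ge4\theta^{4r}$, then $H([Z]_{n+r}\mid[Z]_{n+2r})\ge r\log\theta-C$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is the Kolmogorov--Rogozin inequality~\cite{Pet95}. For (b), take $\theta^{n+r}$ as the unit of length. By Chebyshev's inequality, $Z$ has variance $V\ge s\theta^{-2r}/4\ge\theta^{2r}$. By the Berry--Esseen theorem, unit intervals have probability at most $C/\sqrt V$, so $H([Z]_{n+r})\ge\log\sqrt V-C$. The variance also bounds the entropy: $H([Z]_{n+2r})\le\log(\theta^{-r}\sqrt V)+C$.
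\end{proof}

\subsection{Proof of Proposition~\ref{p.dim}}

The scheme is that of~\cite{Hoc14}, with Lemma~\ref{l.chain} making up for the lack of independence. Let $\cP_j$ be generated by $\cE$ and the $d_i$, $i<j$. By the definition of the entropy of a process relative to a factor,
\begin{equation}\label{eq.past}
\MI(d_0,\dots,d_{n-1};\cP_0\mid\cE)=o(n).
\end{equation}
Let the function $f_n\le n\log\theta+C$ be the entropy of the conditional law of $[Y]_{-n}$ given $\cP_0$. Given $\cP_j$, the cell $[Y]_{-j}$ has boundedly many values and $[Y]_{-j-r}$ has entropy $f_r\circ S^j+O(1)$. Cut $[0,n)$ into blocks of length $r$ and average over the $r$ ways of doing so. Concavity of the entropy gives
$$
f_n\ge\frac1r\sum_{0\le j<n}\EE(f_r\circ S^j-C\mid\cP_0)-Cr .
$$
Divided by $n$, the right side tends to $(\EE f_r-C)/r$ in $L^1$. It follows that $f_n/n$ converges in $L^1$ to the constant $\limsup\EE f_r/r$. By \eqref{eq.past}, this constant is the limit $\alpha$.

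Suppose that $\alpha<\log\theta$ and $H(u_n\mid\cE)\ge(\alpha+c_1)n$ for large $n$, with $c_1>0$. We fix $r$ large, then $K$ large, and let $n\to\infty$. Put
$$
w=u_n,\quad v=(d_j)_{n\le j<2n},\quad y=u_{2n}-u_n,\quad \zeta=[w+y]_{-2n},\quad \xi=(\cE,[w]_{-n}).
$$
By \eqref{eq.past}, $\MI(w;v\mid\xi)=o(n)$. Also $H(\zeta\mid\xi)=2n\alpha-n\alpha+o(n)$ and $H(\zeta\mid w,\xi)\ge\EE f_n-C$, so $\MI(w;\zeta\mid\xi)=o(n)$. Apply Lemma~\ref{l.chain}. Let $y_i$ be the value of $y$ corresponding to $v_i$, and $\Delta=\sum(w_i-w_i')$. Then $y_0+\Delta=y_K+O(K\theta^{-2n})$, whence
\begin{equation}\label{eq.nogrowth}
H([y_0+\Delta]_{-2n}\mid\xi)\le n\alpha+o(n).
\end{equation}

Let $j$ run over $n+r\ZZ$ with $n\le j\le 2n-r$. Let $\cG_j$ consist of $\xi$, the digits of $v_0$ of index less than $j$, and the cells of level $-j-r$ of all $w_i,w_i'$. The left side of \eqref{eq.nogrowth} is at least
\begin{equation}\label{eq.scales}
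\sum_jH\big([y_0+\Delta]_{-j-r}\mid[y_0+\Delta]_{-j},\cG_j\big).
\end{equation}
Choose a multiple $R=R(K,r)$ of $r$ such that $\cG_{j+R}$ determines $y_0+\Delta$ within $\theta^{-j-r}$. Given $\cG_j$, the number of values of $\cG_{j+R}$ is bounded independently of $n$. Apply Lemma~\ref{l.local} along each of the $R/r$ progressions of step $R$, and then Pinsker's inequality. For all but $o(n)$ indices $j$, the $j$th term of \eqref{eq.scales} changes by at most $C+o(1)$ if we replace the law of $v_0,w_1,\dots,w_K'$ given $\cG_j$ with the product of their individual conditional laws.

Write $e(Z)=H([Z]_{-j-r}\mid[Z]_{-j})$, computed for that product law. By independence,
$$
e(y_0+\Delta)\ge\max\{e(y_0),e(\Delta)\}-C.
$$
Conditioning further on $\cP_j$ and using concavity, $\EE(r\alpha-e(y_0))^+\le\EE|f_r-r\alpha|+C$.

By \eqref{eq.norm}, distinct values of $w$ are at least $c\theta^{-2n}$ apart. So the entropies $H([w]_{-j-2r}\mid[w]_{-j-r},\xi)$ add up to at least $H(w\mid\xi)-Cr\ge c_1n-o(n)$. Let $s_j\in[0,1]$ be the average spread, at level $-j-2r$, of the $2K$ conditional laws of the $w_i,w_i'$. By \eqref{eq.spread}, the mean of $\EE s_j$ over $j$ is at least $2c_2$, where $c_2>0$ is independent of $K$ and of large $r$. So the mean of $\PP(s_j\ge c_2)$ is at least $c_2$. When $s_j\ge c_2$ and $K$ is large, Lemma~\ref{l.sums}(b) gives $e(\Delta)\ge r\log\theta-C$. Altogether, \eqref{eq.scales} is at least
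$$
n\big(\alpha+c_2(\log\theta-\alpha)-\EE|f_r/r-\alpha|-C/r\big)-o(n).
$$
For large $r$ this contradicts \eqref{eq.nogrowth}. \qed

\subsection{Proof of Theorem~\ref{t.sat}}

Take $\theta=\lambda_3$ and lift $\nu$ to an ergodic measure on $\Sigma$. The lift has the same entropy $h$. Let $\cQ_j$ be generated by the $x_i$, $i\le j$. For an invariant $\sigma$-algebra $\cE$, put $h(\cE)=H(x_1\mid\cQ_0,\cE)$. This is $h$ minus the entropy of the factor $\cE$. Let $\alpha(\cE)$ be given by Proposition~\ref{p.dim} for $Y=X$. We claim that
\begin{equation}\label{eq.LY}
\alpha(\cE)=h(\cE)-H(x_1\mid X,\cQ_0,\cE),
\end{equation}
a formula of Ledrappier--Young type (compare Feng, Hu~\cite{FH09}). Indeed, by the analogue of \eqref{eq.past} for the process $(x_j)$ and the chain rule,
$$
H([X]_{-n}\mid\cE)=\sum_{0\le j<n}\MI(x_{j+1};[X]_{-n}\mid\cQ_j,\cE)+o(n).
$$
By invariance, the $j$th term equals $\MI(x_1;X'\mid\cQ_0,\cE)$, where $X'$ is the position of $X$ in a $\cQ_0$-measurable grid of mesh at most $\theta^{j-n}$. Conditional expectations on a grid converge to the identity in $L^1$ as the mesh goes to zero, whatever the position of the grid. So the term tends to $\MI(x_1;X\mid\cQ_0,\cE)$ as $n-j\to\infty$, and \eqref{eq.LY} follows.

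Put $h^c=H(x_1\mid X,\cQ_0)$. For trivial $\cE$, formula \eqref{eq.LY} gives $h^c\ge h-\log\theta>0$. Now let $\cE$ be the pull-back of the center-saturated sets. By (C1), it is measurable with respect to $(X,\cQ_0)$ up to null sets. Hence $h(\cE)=\alpha(\cE)+h^c>\alpha(\cE)$. By (C2), $H(u_n\mid\cE)/n\to h(\cE)$. So Proposition~\ref{p.dim} yields $\alpha(\cE)=\log\theta$. Then $h(\cE)=\log\theta+h^c\ge h$, and $\cE$ has zero entropy. \qed

\section{Counting sparse polynomials}\label{s.count}

This section is purely arithmetic. Polynomials have integer coefficients, and $\|a\|$ is the number of non-zero coefficients of $a=\sum a_jz^j$. For a set $I$ of integers, $a_I=\sum_{j\in I}a_jz^j$. Fix $b\ge1$. \emph{Throughout the section, $C$ and $c$ depend only on $\theta$ and $b$.} Let $\cP(k,N)$ be the set of polynomials of degree less than $N$ with $\|a\|\le k$ and all $|a_j|\le b$, and put
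$$
F(k,N)=\{a(\theta):a\in\cP(k,N),\ |a(\tau)|\le b\}.
$$
These numbers will describe the frequencies at which Fourier decay is poor.

\subsection{Main proposition}

For $I=[n,n')$ and $\psi:\RR\to[0,1]$, define
$$
L_I(\psi)=\log^+\sup_{J'}\sum_{J\subset J'}\sup_J\psi,
$$
where $J'$ and $J$ are cells of levels $n'$ and $n$. For adjacent intervals, $L_{I\cup I'}(\psi\psi')\le L_I(\psi)+L_{I'}(\psi')$. An \emph{$r$-block} is an interval $[ir,(i+1)r)$ with $i\ge0$ an integer.

\begin{proposition}\label{p.count}
There is $C_0=C_0(\theta,b)$ with the following property. Given $\vep>0$ and $m\ge1$, there are a multiple $r$ of $m$ and $\vep'>0$ such that, for all large $k$, the set $F(k,e^{\vep'k})$ is a union of at most $e^{\vep k}$ sets $T$. Each $T$ comes with a family $\cS_T$ of at most $\vep k$ $r$-blocks, and
$$
\log\sum_{s\in T}\prod_{I\in\cS_T}\psi_I(s)\le(\vep+C_0\eta)k+\sum_{I\in\cS_T}\big(L_I(\psi_I)-\eta r\big)^+
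$$
for all $\eta\ge0$ and all functions $\psi_I:\RR\to[0,1]$.
\end{proposition}

The total length of the blocks may be far larger than $k$. The point is that the loss $\eta$ is paid only on a length $C_0k$.

\subsection{Auxiliary lemmas}

We use the following consequence of the subspace theorem. It is the case of Evertse~\cite[Theorem~2]{Eve84} where the set of places consists of the infinite ones.

\begin{theorem}[Evertse]\label{t.ev}
Given $l\ge1$ and $\delta>0$ there is $c(l,\delta)>0$ with the following property. Let $y_1,\dots,y_l$ be algebraic integers of $\QQ(\tau)\subset\RR$ with no vanishing non-empty subsum, and with all conjugates of modulus at most $B$. Then
$$
|y_1+\dots+y_l|\prod_i|\operatorname{Norm}(y_i)|\ge c(l,\delta)B^{-\delta}\max_i|y_i| .
$$
\end{theorem}

We apply it much as Corvaja, Zannier~\cite{CZ02} do for lacunary series. Let $q$ be an integer, $M=q^3$, and $r$ a multiple of $M$. An \emph{interval of order $j\ge-1$} is one of the form $I=[iR,(i+1)R)$, with $R=rM^j$ and $i\ge0$ an integer. Put $I^*=[(i-1)R,(i+1)R)$.

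\begin{lemma}\label{l.dioph}
There is $q_0$ such that the following holds for $q\ge q_0$ and $r\ge r_0(q)$. Let $a$ be a polynomial with $|a_i|\le2b$ for all $i$, with $|a(\tau)|\le2b$, and with $\theta^n\le|a(\theta)|<\theta^{n+1}$. Suppose that $n$ lies in an interval $I\not\ni0$ of order $j\ge0$. Then $\supp a$ meets more than $2q$ intervals of order $j-1$ inside $I^*$.
\end{lemma}

\begin{proof}
Suppose not, and let $R=|I|$. Then $[n-R,n-R/2)$ contains an interval $[p-g,p)$ disjoint from $\supp a$, with $g\ge R/(10q)$. Let $G=z^{-p}a_{[p,\infty)}$. The size of $a(\theta)$ shows that $G(\theta)\ne0$, and so $G(\tau)\neq0$. Since $|a(\tau)|\le2b$ and $p-g\ge0$, we have $|G(\tau)|\le C\tau^{-g}$.

Split $G$ into the part coming from $a_{[n,\infty)}$ and at most $2q$ parts coming from intervals of order $j-1$. The polynomial $z^{-n}a_{[n,\infty)}$ is bounded at $\theta$, $\tau$ and $\sigma$. So each part is $z^i$, with $0\le i\le R$, times a polynomial bounded by $e^{CR/M}$ at these three points. Evaluate at $\tau$ and delete a maximal vanishing subsum. The remaining terms have norm at most $e^{CR/M}$, conjugates at most $e^{CR}$ and, by \eqref{eq.norm}, modulus at least $e^{-CR/M}$. Theorem~\ref{t.ev} with $\delta=1/M$ gives $|G(\tau)|\ge c(q)e^{-CR/q^2}$. This contradicts the upper bound if $q$, and then $r$, are large.
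\end{proof}

\begin{lemma}\label{l.skeleton}
Let $q,r$ be as in Lemma~\ref{l.dioph}, $N\ge1$, and $Q=8k/q+\log N+2$. Then $\cP(k,N)$ splits into at most $(M+1)^{2Q}$ classes. Each class has a \emph{skeleton} $U$, a union of at most $Q$ $r$-blocks, such that:
\begin{itemize}
\item[(a)] if $j\ge0$ and $rM^j\le N$, then $U$ meets at most $Q/(j+1)$ intervals of order $j$;
\item[(b)] if $a,a'$ are in the class, $|a(\tau)-a'(\tau)|\le2b$, and $\theta^n\le|a(\theta)-a'(\theta)|<\theta^{n+1}$ with $n\ge0$, then $n\in U$.
\end{itemize}
\end{lemma}

\begin{proof}
Call an interval $I$ of order $j\ge0$ \emph{busy} for $a$ if $0\in I$, or if $\supp a$ meets more than $q$ intervals of order $j-1$ in $I^*$. Let $n_j$ be the number of intervals of order $j$ meeting $\supp a$. If $I\not\ni0$ is busy, one half of $I^*$ contributes at least $q/4$ to $n_{j-1}-n_j$. Each half serves at most two intervals $I$. Summing over $j$,
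\begin{equation}\label{eq.busy}
\#\{\text{busy intervals of all orders not containing }0\}\le8\|a\|/q .
\end{equation}
Let $J\ge0$ be least with $rM^J\ge2N$. Consider the tree, with root $[0,rM^J)$, of those intervals of orders $0,\dots,J$ that are busy together with all their ancestors. It has at most $Q$ vertices. A depth-first traversal shows that there are at most $(M+1)^{2Q}$ such trees. Classify the polynomials by their tree, and let $U$ be the union of the vertices of order $0$.

The number of vertices of order $j$ meeting $U$ does not increase with $j$, which gives (a). In (b), $n$ lies in the root, since $r$ is large. If $n\notin U$, the largest interval below the root that contains $n$ and is not a vertex is busy for neither $a$ nor $a'$. This contradicts Lemma~\ref{l.dioph} for $a-a'$.
\end{proof}

We use (b) as follows. Consider the values $a(\theta)$, for $a$ in one class with $a(\tau)$ in a given interval of length $2b$.
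\begin{itemize}
\item[($*$)] If $[n,n')\subset[0,\infty)$ is disjoint from $U$, the values lying in one cell of level $n'$ occupy at most $C$ cells of level $n$. For $n'=\infty$ this holds for all the values together. Each cell of level $0$ contains at most $C$ values.
\end{itemize}
The last assertion holds because the differences then have bounded conjugates.

\begin{corollary}\label{c.count}
\textup{(a)} The $a\in\cP(k,N)$ with $a(\tau)$ in a given interval of length $1$ give at most $e^{C(k+\log N+1)}$ values $a(\theta)$.

\textup{(b)} For every $\delta>0$ there is $C_\delta$ such that $\log(2+|s|)\le C_\delta e^{\delta k}$ for all $k,N$ and all $s\in F(k,N)$.
\end{corollary}

\begin{proof}
For (a), fix $q=q_0$ and an admissible $r$. By ($*$), each class gives at most $C^{Q+1}$ values. For (b), let $s=a(\theta)$ with $\theta^n\le|s|<\theta^{n+1}$. By Lemma~\ref{l.dioph}, the interval of order $j\ge0$ containing $n$ is busy for $a$ whenever $rM^j\le n$. So \eqref{eq.busy} gives $n\le rM^{8k/q}$. It remains to take $q$ large.
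\end{proof}

The last lemma uses the classical device of nearest integers, as in Erd\H os~\cite{Erd40}. Let $P=\sum_{i=0}^3p_iz^i$ be the minimal polynomial of $\theta$.

\begin{lemma}\label{l.digits}
\textup{(a)} To each Laurent polynomial $g$ with coefficients bounded by $2b$ one can attach an integer sequence $\hat g$, bounded by $C$ and supported within distance $C$ of $\supp g$, so that $\hat g$ and $g(\theta)$ determine each other.

\textup{(b)} If $b$ is large enough, then for each $y\in\RR$ there is a polynomial $a$, with coefficients bounded by $b$ and degree at most $b\log(2+|y|)$, such that $|a(\tau)|\le b$, $|a(\theta)-\theta P'(\theta)y|\le b$, and
$$
\#\{j\ge0:\dist(y\theta^{-j},\ZZ)\ge1/b\}\ge\|a\|/4 .
$$
\end{lemma}

\begin{proof}
(a) For $j\in\ZZ$, let $n_j$ be the integer nearest to $g(\sigma)\sigma^{-j}$, and put
$$
\hat g_j=\sum_ip_in_{j-i}=\sum_ip_i\big(n_{j-i}-g(\sigma)\sigma^{i-j}\big).
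$$
Since $\sigma^i+\tau^i+\theta^i\in\ZZ$ for all $i\in\ZZ$, the distance from $\sigma^i$ to $\ZZ$ decays exponentially in $|i|$. This gives the claim on the support. Since $n_j=0$ near $-\infty$ and $p_0=\pm1$, the sequence $\hat g$ determines all $n_j$. Hence it determines $g(\sigma)$ and $g(\theta)$.

(b) Let $n_j$ be the integer nearest to $y\theta^{-j}$. Let $a$ be $P(z)\sum_{j\ge0}n_jz^j$ with its terms of degree at most $2$ removed. For $j\ge3$ we have $a_j=\sum_ip_i(n_{j-i}-y\theta^{i-j})$. This bounds the coefficients and gives the last claim. The removed part differs by bounded coefficients from the quadratic polynomial $yP(z)/(1-z/\theta)$, which vanishes at $\tau$ and equals $-\theta P'(\theta)y$ at $\theta$.
\end{proof}

\subsection{Proof of Proposition~\ref{p.count}}

Take $q$ large, $r$ a large multiple of $mM$, $\vep'=1/(2q)$ and $N=e^{\vep'k}$. For large $k$ we have $Q\le9k/q$. Each class in Lemma~\ref{l.skeleton} gives a set $T\subset F(k,N)$, and $\cS=\cS_T$ is the family of $r$-blocks of its skeleton $U$. Since $(\log M)/q\to0$ as $q\to\infty$, the numbers of sets and of blocks are as required.

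Fix $T$ and the $\psi_I$, write $L_I=L_I(\psi_I)$, and assume that the sum to be estimated is not zero. Let $s\in T$ be random, with probability proportional to $\prod\psi_I(s)$. Choose $a=a(s)$ in the class, with $a(\theta)=s$ and $|a(\tau)|\le b$. By ($*$),
$$
\log\sum_T\prod_I\psi_I=H(s)+\sum_I\EE\log\psi_I(s)\le CQ+\sum_{I\in\cS}G_I,
$$
where $G_I=H([s]_n\mid[s]_{n+r})+\EE\log\psi_I(s)$ for $I=[n,n+r)$. Jensen's inequality gives $G_I\le L_I$. We are going to find numbers $\chi_I\in[0,1]$ with
\begin{equation}\label{eq.goal}
r\sum_{I\in\cS}\chi_I\le C_0k\qquad\text{and}\qquad G_I\le C+\chi_IL_I .
\end{equation}
This suffices, because $\chi_IL_I\le\eta r\chi_I+(L_I-\eta r)^+$ and $CQ\le\vep k$.

\subsubsection*{Step 1: choice of windows}
Put $K=\lfloor\theta^r/2\rfloor\ge r$, and fix an integer $D$ with $\tau^D\ge\theta^2$. Let $\nn_p=\sum_{j\le p}\upsilon_j\tau^j$, where the $\upsilon_j$ are uniform on $[0,1]$ and independent of each other and of $a$. This noise has size $O(\tau^p)$ and density at most $\tau^{-p}$. Comparing differential entropies, we get:
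\begin{itemize}
\item[($**$)] If a function $Z$ of $a$ is confined to an interval of length $C\tau^p$, then $\MI(a;Z+\nn_p)\le C$. The same holds conditionally on any function of $a$.
\end{itemize}
For a \emph{window} $W=[p,p+R)$, define
$$
w=a_W,\quad v=a_{[p-DR,p)},\quad \xi=a_{(-\infty,p+R)}(\tau)+\nn_p,\quad \zeta=a_{(-\infty,p+R)}(\tau)+\nn_{p-DR},
$$
and $\Gamma_W=K\big(\MI(w;v\mid\xi)+\MI(w;\zeta\mid\xi)\big)$. We claim that there are $R\ge e^K$, bounded independently of $k$, and a partition of $\ZZ$ into windows of length $R$, such that
\begin{equation}\label{eq.windows}
\sum_{W\cap U\ne\emptyset}(\Gamma_W+\log R)\le Ck .
\end{equation}

First let $rM^j\le R<rM^{j+1}$, so that $\log R\le2(j+1)\log M$. By Lemma~\ref{l.skeleton}(a), at most $2Q/(j+1)$ windows meet $U$. Their terms $\log R$ add up to at most $4Q\log M\le k$. Next, ($**$) gives $\MI(w;v\mid\xi)\le\MI(w;v)+\MI(\xi;v\mid w)\le\MI(w;v)+C$. As $K\le\log R$, it is enough to arrange that the numbers $\delta_W=\MI(w;v)+\MI(w;\zeta\mid\xi)$ add up to at most $Ck/K$.

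Put $\kappa_n=\PP(a_n\ne0)$ and $t_n=\dist(n,U)$, so that $\sum\kappa_n\le k$. Let $\Lambda_0=e^r$ and $\Lambda_i=\Lambda_{i-1}^K$. Choose $1\le i\le K$ such that the $\kappa_n$ with $\Lambda_{i-1}<t_n\le\Lambda_i$ add up to at most $k/K$, and put $\Lambda=\Lambda_i$. We have
$$
H(a_n)\le C\kappa_n\log(2+t_n)+C(1+t_n)^{-2}
$$
and $\sum(1+t_n)^{-2}\le C|U|\le Crk$. Therefore
\begin{equation}\label{eq.budget}
\sum_{t_n\le\Lambda}H(a_n)\le C\frac kK\log\Lambda .
\end{equation}

For $l\ge0$, define
$$
e_n(l)=H\big(a_n\mid a_{[n-l,n)}\big)+H\big(a_n\mid a_{(n,n+l]},\,a_{(-\infty,n]}(\tau)+\nn_{n-l}\big).
$$
A coarser noise is a finer one plus an independent variable. So $e_n$ is non-increasing, and $\MI(w;\zeta\mid\xi)=H(w\mid\xi)-H(w\mid\zeta)$. Expand this difference by the chain rule in decreasing order of $n\in W$, and expand $H(w)-H(w\mid v)$ in increasing order. We get
$$
\delta_W\le\sum_{n\in W}\big(e_n(l_n)-e_n((D+1)R)\big),\qquad l_n=\min\{n-p,\ p+R-1-n\}.
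$$
Let $R\le\Lambda$ and average over the $R$ partitions into windows. Each value of $l_n$ occurs at most twice. So the mean of $\sum_{W\cap U\neq\emptyset}\delta_W$ is at most
$$
2\sum_{t_n\le\Lambda}\ \sum_{1\le l\le(D+1)R}\min\{l/R,1\}\,\big(e_n(l-1)-e_n(l)\big).
$$
For fixed $l$, the coefficients $\min\{l/R,1\}$ have bounded sum over the powers of two $R\ge l/(D+1)$. Also $e_n(0)\le2H(a_n)$. Thus the sum of the last display over the powers of two in $[\sqrt\Lambda,\Lambda]$ is at most $C(k/K)\log\Lambda$, by \eqref{eq.budget}. One of its terms is at most $Ck/K$. This proves \eqref{eq.windows}.

Set $\chi_I=1$ for the blocks of $\cS$ that are not contained in a window with $p\ge0$. By \eqref{eq.windows}, their total length is at most $Ck$ once $k\ge R$. From now on, fix a window $W$ meeting $U$, with $p\ge0$. Apply Lemma~\ref{l.chain} and put
$$
\Delta=\sum_{i=1}^K(w_i-w_i'),\qquad g=v_K-v_0 .
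$$

\subsubsection*{Step 2: the sum has small entropy}
We show that
\begin{equation}\label{eq.upper}
H(\Delta(\theta)\mid\xi)\le CB_W+2\Gamma_W,\qquad\text{where } B_W=\EE\|v\|+\log R .
\end{equation}
Since $\zeta=w(\tau)+v(\tau)+O(\tau^{p-DR})$, we have $\Delta(\tau)=g(\tau)+O(K\tau^{p-DR})$. By \eqref{eq.norm}, distinct values of $\Delta(\tau)$ are at least $cK^{-2}\theta^{-R}\tau^p$ apart. By the choice of $D$ and $R$, it follows that $g(\tau)$ determines $\Delta(\tau)$. So the sequence $\hat g$ of Lemma~\ref{l.digits}(a) determines $\Delta(\theta)$.

Conversely, condition on $\Delta(\theta)$ and on $\|v_0\|+\|v_K\|$, a variable with at most $2DR+1$ values. Apply Corollary~\ref{c.count}(a), with $2b$ in place of $b$, to $z^{DR-p}g$ and $CK$ intervals. This gives $H(\hat g\mid\Delta(\theta))\le CB_W$.

Write $\hat g=g'+g''$, where $g'$ is the restriction of $\hat g$ to the $C$-neighborhood of $\supp v_0$. Then $g''$ is supported in the $C$-neighborhood of $\supp v_K$. Counting possibilities, $H(g'\mid\hat g)$ and $H(g'\mid v_0)$ are at most $CB_W$. By Lemma~\ref{l.chain}(b),
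$$
H(g'\mid\xi)\le H(g'\mid\Delta(\theta))+\MI(v_0;\Delta(\theta)\mid\xi)+H(g'\mid v_0)\le CB_W+\Gamma_W .
$$
The same holds for $g''$, using $v_K$. This proves \eqref{eq.upper}.

\subsubsection*{Step 3: spread forces large entropy}
Let $I=[n,n+r)\subset W$ be in $\cS$. Given $\xi$ and $[w(\theta)]_{n+r}$, choose a closed interval of length $\theta^n$ with the largest conditional probability of containing $w(\theta)$. Let $\Omega_I$ be the event that $w(\theta)$ falls outside it, and put $\chi_I=\PP(\Omega_I)$.

Let $\cG$ consist of $\xi$ and the cells of level $n+r$ of the $2K$ numbers $w_i(\theta),w_i'(\theta)$. Since $2K\le\theta^r$, it determines $[\Delta(\theta)]_{n+2r}$ up to $C$ choices. Likewise, replacing these numbers with the endpoints of their cells of level $n-r$ changes $\Delta(\theta)$ by at most $\theta^n$. Call the result $\Delta'$. Let $\Gamma_I$ be the mean relative entropy of Lemma~\ref{l.local} for the passage from level $n+r$ to level $n-r$. Treating even and odd blocks separately, $\sum_{I\subset W}\Gamma_I\le2\Gamma_W$.

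Let $\bar s\in[0,1]$ be the average spread, at level $n$, of the $2K$ individual conditional laws. Then $\EE\bar s=\chi_I$. Under the product of these laws, each value of $[\Delta']_n$ has probability at most $C(1+2K\bar s)^{-1/2}$, by Lemma~\ref{l.sums}(a). If a law has all atoms of mass at most $\delta$, any other law has entropy at least $-\log\delta$ minus its relative entropy with respect to the first. As $\log(1+2K\bar s)\ge\bar s\log(1+2K)$, we obtain
$$
H\big([\Delta(\theta)]_n\mid[\Delta(\theta)]_{n+2r},\xi\big)\ge H([\Delta']_n\mid\cG)-C\ge\tfrac12\chi_I\,r\log\theta-\Gamma_I-C .
$$
The left sides add up to at most $2H(\Delta(\theta)\mid\xi)$. By \eqref{eq.upper},
$$
r\sum_{I\subset W}\chi_I\le C\big(B_W+\Gamma_W+\#\{I\in\cS:I\subset W\}\big).
$$
Now sum over $W$, using \eqref{eq.windows}, $\#\cS\le k$ and $\sum_W\|v\|\le Dk$. This gives the first inequality in \eqref{eq.goal}, with $C_0$ depending only on $\theta$ and $b$.

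\subsubsection*{Step 4: return to $s$}
Let $I\subset W$ be as above, and $a^+=a_{[p+R,\infty)}$. The polynomial $z^{-p-R}a^+$ is bounded at $\sigma$. It is bounded at $\tau$, because $|a(\tau)|\le b$. Its value at $\theta$ is known within $O(1)$ from $[s]_{n+r}$. So $[s]_{n+r}$ determines $a^+(\theta)$ up to $C$ choices. Since
\begin{equation}\label{eq.split}
s=a^+(\theta)+w(\theta)+O(\theta^p),
\end{equation}
it also determines $[w(\theta)]_{n+r}$ up to $C$ choices. Given $a^+(\theta)$, the number $a_{(-\infty,p+R)}(\tau)$ is known within $b\le b\tau^p$, so ($**$) applies to $\xi$.

Consequently, $H([s]_n\mid[s]_{n+r})$ decreases by at most $C$ if we also condition on $a^+(\theta)$, $[w(\theta)]_{n+r}$, $\xi$ and the indicator of $\Omega_I$. Outside $\Omega_I$, these data leave at most $C$ values for $[s]_n$, by \eqref{eq.split}. On $\Omega_I$, the conditional entropy of $[s]_n$ plus the conditional mean of $\log\psi_I(s)$ is at most $L_I$. Thus $G_I\le C+\chi_IL_I$. This completes the proof of \eqref{eq.goal} and of the proposition. \qed

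\section{Transverse measures of Gibbs states}\label{s.gibbs}

\begin{theorem}\label{t.ac}
Let $\nu$ be the equilibrium state of a H\"older potential on $\Sigma$, with entropy $h>\log\lambda_3$. Then the law of $X$ under $\nu$ has a density, which belongs to $L^q$ for some $q>1$.
\end{theorem}

We write the law of $X$ as a mixture of infinite convolutions, and prove that almost all of them are in $L^2$. The following facts are standard~\cite{Bow75,Rue04}. We may assume that the potential $\varphi$ has zero pressure and depends only on $(x_j)_{j\ge0}$. Then $\nu[x_0\dots x_{n-1}]$ is comparable to $\exp\sum_{j<n}\varphi(S^jx)$. Consequently,
\begin{equation}\label{eq.quasi}
\nu(E\cap E')\le C\nu(E)\nu(E')
\end{equation}
when $E$ depends on the coordinates before some site and $E'$ on the remaining ones.

Taking successive minima over cylinders, write $\varphi=\sum_{l\ge0}\varphi_l$, where $\varphi_l$ depends on $x_0,\dots,x_l$. For some $\rho<1$ and all large $l$, we have $0\le\varphi_l\le\rho^{2l}$. For an interval of sites $e=[n,n+l]$, put $|e|=l$ and $\varphi_e=\varphi_l\circ S^n$. Given the symbols outside a finite set, each admissible filling of that set has probability proportional to $\exp\sum\varphi_e$, summed over the intervals $e$ that meet it.

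\subsection{A random convolution}

Cut $\ZZ$ into \emph{periods} $[jm_0,(j+1)m_0)$. Each consists, in this order, of a \emph{spacer} of $l_0$ sites, a \emph{core} of $l_1$ sites, another spacer of $l_0$ sites, and a \emph{bulk} of $l_2$ sites. Put $\theta=\lambda_3^{m_0}$. Let $X^c_j$ and $X^b_j$ be the sums of the terms of \eqref{eq.X} that involve the $j$th core and the $j$th bulk, respectively. Then $X$ is the sum of $X^c=\sum_{j\ge0}X_j^c$, of $X^b=\sum_{j\ge0}X^b_j$, and of a function of the spacers.

Since $\Sigma$ is mixing, we can fix $l_1$ so that, whatever the spacers, each core has two admissible fillings that differ by exchanging two fixed loops at a fixed position. By (C2), the exchange modifies $X^c_j$ by $\gamma\theta^{-j}$, for a constant $\gamma\ne0$. For $t\in\RR$, let $a^t$ be the polynomial given by Lemma~\ref{l.digits}(b) for $y=\gamma t$.

To decouple the pieces, we add auxiliary variables in the manner of Edwards, Sokal~\cite{ES88}. A \emph{link} is an interval $e$ that contains a spacer. Given $x$, declare the links \emph{open} independently, with probabilities
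$$
p_e=1-(1-\rho^{|e|})\exp(-\varphi_e(x))\in\big[\rho^{|e|},\ \rho^{|e|}+\rho^{2|e|}\big].
$$
Given the states of the links, Bayes' rule modifies the conditional probabilities as follows. A closed link has the constant weight $(1-p_e)\exp\varphi_e=1-\rho^{|e|}$, and so drops out. For an open link, $\varphi_e$ is replaced with $\varphi_e'=\varphi_e+\log p_e$, whose oscillation is at most $2\rho^{|e|}$. Let $\omega$ consist of the symbols in all spacers, the states of all links, and the symbols in the bulks that meet an open link.

\begin{lemma}\label{l.conv}
If $l_0$, and then $l_2$, are large enough, the following holds.
\begin{itemize}
\item[(a)] Given $\omega$, the $X^b_j$ are independent of each other and of $X^c$.
\item[(b)] $H([X^b]_{-n}\mid\omega)=n\log\theta-o(n)$.
\item[(c)] There is $\beta>0$ such that, almost surely, $|\EE(e^{2\pi itX^c}\mid\omega)|^2\le4e^{-\beta\|a^t\|}$ for all $t$.
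\end{itemize}
\end{lemma}

\begin{proof}
Call a bulk \emph{free} if it meets no open link. Given the links and all other symbols, the law of a free bulk depends only on the two adjacent spacers. This proves (a).

A link that meets a given bulk or core contains an adjacent spacer, so at most $2(l+1)$ such links have length $l$. Hence the probability that a bulk is free tends to $1$ as $l_0\to\infty$, uniformly in $l_2$. The law of a free bulk is at most a constant, independent of $l_2$, times the marginal of $\nu$. By the Shannon--McMillan--Breiman theorem, its entropy is at least $l_2(h-o(1))$ as $l_2\to\infty$. By (C2), distinct fillings of the free bulks among the first $n$ give distinct sums $u_n=\sum_{j<n}X_j^b$. Since $h>\log\lambda_3$, we can thus arrange that $\liminf H(u_n\mid\omega)/n>\log\theta$. The process of symbols and links is a factor of a mixing system, so it is ergodic under $S^{m_0}$. Proposition~\ref{p.dim} gives (b).

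For (c), \emph{mark} each open link, independently given $x$ and the links, with probability $1-\exp(\min\varphi'_e-\varphi'_e(x))\le2\rho^{|e|}$. Then the unmarked links drop out too. Given $\omega$, the marks, and the cores that meet a marked link, the other cores are independent, and each of their admissible fillings has probability at least $c$. Let $G=\{j\ge0:\dist(\gamma t\theta^{-j},\ZZ)\ge1/b\}$. Each of those other cores with index in $G$ contributes a factor of modulus at most $1-c$ to the characteristic function.

Let $n$ be the number of cores with index in $G$ that meet a marked link. A link of length $l$ meets at most $1+l/l_0$ cores. So, for large $l_0$,
$$
\EE(e^n\mid x,\omega)\le\exp\Big(\#G\sum_{l\ge l_0-1}4(l+1)\rho^le^{1+l/l_0}\Big)\le e^{\#G/4}.
$$
Thus $n\ge\#G/2$ has conditional probability at most $e^{-\#G/4}$. The characteristic function is therefore bounded by $e^{-\#G/4}+(1-c)^{\#G/2}$, and $\#G\ge\|a^t\|/4$.
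\end{proof}

\subsection{Good blocks}

Now $\theta$, $b$ and $\beta$ are fixed. Put $\eta=\beta/(2C_0)$, with $C_0$ from Proposition~\ref{p.count}. For an $m$-block $B=[n,n+m)$, let $X_B$ be the sum of the $X_j^b$ over the $j\in B$ at distance more than $\sqrt m+1$ from the complement of $B$. Call a cell of level $-m$ \emph{light} if it contains $\theta^nX_B$ with probability at most $e^{\eta m/4}\theta^{-m}$, given $\omega$. Call $B$ \emph{good} if $\theta^nX_B$ lies in a light cell and the light cells have total conditional probability at least $1/2$. Otherwise call it \emph{bad}.

\begin{lemma}\label{l.bad}
Given $\delta>0$, if $m$ is large then, for every $l$, any $l$ given $m$-blocks are all bad with probability at most $\delta^l$.
\end{lemma}

\begin{proof}
Only $O(\sqrt m)$ terms were omitted from $X_B$. So Lemma~\ref{l.conv}(b) gives $H([\theta^nX_B]_{-m}\mid\omega)=m\log\theta-o(m)$. There are at most $C\theta^m$ possible cells, and it follows that $\PP(B\text{ is bad})\to0$ as $m\to\infty$.

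Call $B$ \emph{spoiled} if one of its periods meets an open link with $|e|>\sqrt m$. A link spoils at most $2+|e|/m$ blocks. For fixed $u>0$ and large $m$, the exponential Chebyshev inequality bounds the probability that $l$ given blocks are spoiled by
$$
e^{-ul}\exp\Big(l\sum_{i>\sqrt m}2(mm_0+i)\rho^ie^{u(2+i/m)}\Big)\le(2e^{-u})^l .
$$

Let $E_B$ be the event that $B$ would be bad if all links with $|e|>\sqrt m$ were closed. It coincides with badness when $B$ is not spoiled, so $\PP(E_B)\to0$. It depends only on the symbols and links inside the periods of $B$. By \eqref{eq.quasi} and the conditional independence of the links, $l$ of these events occur together with probability at most $(C\,\PP(E_B))^l$. Among $l$ bad blocks, at least half are spoiled or at least half satisfy $E_B$. Summing over the subsets of the $l$ blocks gives the lemma.
\end{proof}

Let $\omega^*$ consist of $\omega$ and the list of good blocks. Given $\omega^*$, the $X_B$, the omitted $X_j^b$ and $X^c$ are still independent, and the law of $X^c$ is unchanged. Put $\kappa=\theta P'(\theta)\gamma$ and
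$$
\psi_B(s)=\sup\big\{|\EE(e^{2\pi itX_B}\mid\omega^*)|^2:|s-\kappa t|\le b\big\}.
$$

\begin{lemma}\label{l.sieve}
For large $m$, we have $L_B(\psi_B)\le2m\log\theta$ for every $B$, and $L_B(\psi_B)\le\eta m/2$ if $B$ is good.
\end{lemma}

\begin{proof}
The first bound just counts cells. The second is a large sieve estimate. Let $B=[n,n+m)$ be good. In a cell of level $n+m$, choose a point $s_i$ in each cell of level $n$, and choose $t_i$ with $|s_i-\kappa t_i|\le b$. The $t_i$ lie within $C\theta^{n+m}$ of some $t_*$, and any interval of length $\theta^n$ contains at most $C$ of them.

Multiply the law of $X_B$ given $\omega^*$ by $e^{2\pi it_*y}$, and convolve it with the uniform density on an interval of length $c\theta^{-n-m}$. The result $g$ is supported on an interval of length $C\theta^{-n}$. Since $B$ is good, $\|g\|_2^2\le\|g\|_\infty\le Ce^{\eta m/4}\theta^n$. Let $\widehat g(t)=\int e^{2\pi ity}g(y)\,dy$. By the Plancherel--P\'olya inequality,
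$$
\sum_i|\EE(e^{2\pi it_iX_B}\mid\omega^*)|^2\le C\sum_i|\widehat g(t_i-t_*)|^2\le C\theta^{-n}\|g\|_2^2\le Ce^{\eta m/4}.
$$
This proves the lemma for large $m$.
\end{proof}

\subsection{Proof of Theorem~\ref{t.ac}}

Choose $\delta$ with $e^{-\eta/2}(1+\theta^2\delta)\le1$, and then $m\ge2$ as in Lemmas~\ref{l.bad} and~\ref{l.sieve}. Apply Proposition~\ref{p.count} with this $m$ and $\vep=\beta/(12m)$. For an $r$-block $I$, put $\psi_I=\prod_{B\subset I}\psi_B$ and $L_I=L_I(\psi_I)$. For any finite family $\cA$ of $r$-blocks, the two lemmas give
$$
\EE\exp\Big(\frac1m\sum_{I\in\cA}(L_I-\eta r)\Big)\le\EE\prod_{I\in\cA}\prod_{B\subset I}e^{-\eta/2}\big(1+\theta^2\mathbf 1_{B\text{ bad}}\big)\le1 .
$$
Summing over $\cA\subset\cS_T$, we get
\begin{equation}\label{eq.moment}
\EE\exp\Big(\frac1m\sum_{I\in\cS_T}(L_I-\eta r)^+\Big)\le2^{\vep k}.
\end{equation}

Let $\Phi(t)=\EE(e^{2\pi itX}\mid\omega^*)$, and let $J_k$ be the integral of $|\Phi|^2$ over $\{t:\|a^t\|=k\}$. By Corollary~\ref{c.count}(b), each of these sets is bounded. By the same corollary, if $k$ is large then $a^t$ has degree less than $e^{\vep'k}$ on that set, so $a^t(\theta)\in F(k,e^{\vep'k})$. Each value of $a^t(\theta)$ comes from a set of $t$ of bounded diameter. By Lemma~\ref{l.conv}(c),
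$$
J_k\le Ce^{-\beta k}\sum_T\sum_{s\in T}\prod_{I\in\cS_T}\psi_I(s).
$$
Raise this to the power $1/m$, which is subadditive. The sets $T$ and $\cS_T$ are not random, so Proposition~\ref{p.count} and \eqref{eq.moment} give
$$
\EE J_k^{1/m}\le C\exp\Big(\frac{C_0\eta-\beta}{m}\,k+3\vep k\Big)=Ce^{-\beta k/(4m)}.
$$
Hence $\EE\|\Phi\|_2^{2/m}<\infty$. Almost surely, the law of $X$ given $\omega^*$ has a density $g\in L^2$. For $q=m/(m-1)$, H\"older's inequality gives $\|g\|_q\le\|g\|_2^{2/m}$. Averaging over $\omega^*$ proves the theorem. \qed

\section{Passing to derived from Anosov maps}\label{s.semi}

\subsection{Properties of the semiconjugacy}

We use the following results of~\cite[Section~3]{VY}, valid for every $f\in\cD(A)$.
\begin{itemize}
\item[(S1)] The pre-image under $\phi$ of a center leaf of $A$ is exactly one center leaf of $f$. Center-stable and center-unstable leaves of $f$ are mapped into those of $A$.
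\item[(S2)] The map $\phi_*$ preserves entropy and sends ergodic measures onto ergodic measures. If $\mu$ is ergodic and $h_\mu(f)>\log\lambda_3$, then $\phi^{-1}(y)$ is a single point for $\phi_*\mu$-almost every $y$.
\end{itemize}
The correspondence is also bijective for center-stable and center-unstable leaves. Indeed, a lift $L$ of such a leaf is a properly embedded plane~\cite{Pot15}. So $\tphi(L)$ is a closed union of center lines in an affine plane. It is also open there, because an arc of $L$ transverse to the center foliation is sent injectively into the one-dimensional space of center lines. Thus $\tphi(L)$ is the whole plane, and $L$ is its pre-image. This justifies the definition of $\mm$.

\subsection{Proof of Theorem~\ref{A}}

By (S1) and (S2), $\phi$ is an isomorphism from $(f,\mu)$ to $(A,\phi_*\mu)$ that matches center leaves. So we may assume $f=A$. By Theorem~\ref{t.sat}, center-saturated sets belong to the Pinsker algebra. Conversely, by Ledrappier, Young~\cite[Theorem~B]{LY85}, the Pinsker algebra of a $C^2$ diffeomorphism consists of the measurable unions of unstable manifolds, up to null sets. For $A$ these manifolds are the center-unstable leaves, which are unions of center leaves. \qed

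\subsection{Proof of Theorem~\ref{B}}

Write $\phi_*\mu=\Pi_*\nu$, where $\nu$ is the equilibrium state of a H\"older potential on $\Sigma$. The coding is injective $\nu$-almost everywhere, and the three measures have the same entropy $h$. Given the past $(x_j)_{j\le0}$, the law of the future is equivalent to its law given $x_0$ alone.

Suppose that $h>\log\lambda_3$. By Theorem~\ref{t.ac}, $X$ has a density $g$. Let $E_i$ be the set where its density given $x_0=i$ is positive. Given the past, the law of $X$ is equivalent to Lebesgue measure on $E_{x_0}$. Through $\Pi$ and $\phi$, the pasts define a measurable partition that cuts each center-unstable leaf of $f$ into countably many pieces. The conditional measures of $\mu$ on the plaques of a foliation box are countable combinations of restrictions of the conditional measures on these pieces. This proves the first claim in (a).

By \eqref{eq.quasi}, the conditional probability of the cylinder $[x_0\dots x_n]$ given $X$, at a typical point $x$, is at most
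$$
C\,\nu[x_0\dots x_n]\,\lambda_3^n\,g(X(S^nx))/g(X(x)).
$$
By recurrence and the Shannon--McMillan--Breiman theorem, this tends to zero along a subsequence. So the law of the future given $X$ has no atoms. The same is then true given $X$ and the past.

Now let $\mu(Z)=1$. There is an $S$-invariant set $Z'\subset\Sigma$ of full measure with $\Pi(Z')\subset\phi(Z)$. For almost every $x$, and Lebesgue almost every $y\in E_{x_0}$, uncountably many points of $Z'$ have the same past as $x$ and satisfy $X=y$. Apply this to each $S^{-n}x$ and iterate forward. Parametrize the center leaves in the unstable leaf of $\Pi(x)$ by $\ell$, with origin at $\Pi(x)$. Then $\Pi(Z')$ has uncountable intersection with almost every leaf whose parameter lies in
$$
\bigcup_{n\ge0}\lambda_3^n\big(E_{x_{-n}}-X(S^{-n}x)\big).
$$
Almost surely $X(x)$ is a density point of $E_{x_0}$. By Egorov's theorem and recurrence, $S^{-n}x$ returns infinitely often to a set where the convergence of the densities is uniform. So the union has full Lebesgue measure. By (S1), this completes the proof of (a).

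Suppose now that $h\le\log\lambda_3$. We claim that $\limsup\lambda_3^n\nu[x_0\dots x_n]=\infty$ almost everywhere. For $h<\log\lambda_3$, this follows from the Shannon--McMillan--Breiman theorem. For $h=\log\lambda_3$, the logarithm of this quantity is a centered Birkhoff sum of the potential, up to $O(1)$. The potential is not cohomologous to a constant, since $h$ is not maximal. So the claim follows from the central limit theorem~\cite{Bow75} and ergodicity.

Each cylinder $[x_0\dots x_n]$ is mapped by $X$ into an interval of length $C\lambda_3^{-n}$. Thus the law of $X$ has infinite upper density at almost all its points, and is carried by a $\sigma$-compact set $E$ of zero Lebesgue measure. The projection to $\TT^3$ of $(\ell\circ\tphi)^{-1}(E+\ell(\ZZ^3))$ is the set required in (b). \qed

\subsection{Proof of Corollary~\ref{C}}

By Gan, Shi~\cite{GS20}, every volume-preserving $C^2$ partially hyperbolic diffeomorphism of $\TT^3$ homotopic to an Anosov map is ergodic. So all iterates of $f$ are ergodic. If $h_{\Leb}(f)>\log\lambda_3$, the center exponent is positive by~\cite[Theorem~A]{VY}. Pesin's spectral decomposition~\cite{Pes77} then shows that $(f,\Leb)$ is Bernoulli, and Theorem~\ref{A} gives the first claim.

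If $f$ is Anosov, then $\phi$ is a bi-H\"older conjugacy and volume is a Gibbs state. A Borel union of center-stable leaves corresponds, under $\ell\circ\tphi$, to a measurable set $E\subset\RR$ invariant under the dense group $\ell(\ZZ^3)$. Such a set is Lebesgue null or conull. The union is accordingly null or conull for the measure of maximal entropy, because $\phi$ sends that measure to Haar measure. The same holds for volume if the law of $X$ is absolutely continuous. If $h_{\Leb}(f)\le\log\lambda_3$, it fails for the set constructed in the proof of Theorem~\ref{B}(b). \qed

\section{Singular measures with high entropy}

Here we prove Theorem~\ref{D}. By (S2) and the variational principle, it suffices to find a subshift of $\Sigma$, with entropy close to the maximum, whose image under $X$ has zero Lebesgue measure. Write $\langle y\rangle=\dist(y,\ZZ)$ and fix $c=1/(8\lambda_3)$.

A \emph{slot} is an interval of sites $[p,p+l)$, where $p$ is a positive multiple of $n_0$. We choose $l$ large, and then $n_0$ much larger. As in Section~\ref{s.gibbs}, any slot of any admissible sequence has two admissible refillings that differ by an exchange of loops near its beginning. The exchange modifies $X$ by $\gamma\lambda_3^{-p}$, with $\gamma\ne0$ independent of $l$. For large $l$, changing the symbols after the slot modifies $X$ by at most $c|\gamma|\lambda_3^{-p}$.

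For $k\ge1$, put $n_k=2^kn_0$ and choose $L_k$ so that $n_k(1-c/2)^{L_k}\to0$. For each $j$, the function $\lambda_3^jX-X\circ S^j$ takes finitely many values. By Dirichlet's theorem, there is $t_k\ge\max\{1,1/|\gamma|\}$ such that
\begin{equation}\label{eq.dirichlet}
\big\langle t_k(\lambda_3^jX-X\circ S^j)\big\rangle\le c/2\qquad\text{for }0\le j\le n_k(L_k+1).
\end{equation}
Choose $N_k\ge0$ with $4c\le t_k|\gamma|\lambda_3^{-N_k}\le1/2$. Let $\Lambda$ be the set of admissible one-sided sequences $x$ such that, for every $k$, the inequality $\langle t_kX(S^jx)\rangle\ge c$ holds for all $j\ge0$ in some residue class modulo $n_k$. It is closed and forward invariant.

Any sequence can be brought into $\Lambda$ by refilling its slots from left to right. Indeed, the position $p$ of a slot satisfies $p\equiv n_k/2\pmod{n_k}$ for exactly one $k$. If $p\ge N_k$, one of the two refillings gives $\langle t_kX(S^{p-N_k}x)\rangle\ge2c$, and all later changes together move this number by at most $c/2$. So $\Lambda$ has entropy at least $h_{\rm top}(A)-Cl/n_0$, and so does its natural extension in $\Sigma$.

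Let $y\in X(\Lambda)$ and $k\ge1$. By \eqref{eq.dirichlet}, there is $0\le j<n_k$ such that $\langle T_iy\rangle\ge c/2$ for $0\le i\le L_k$, where $T_i=t_k\lambda_3^{j+in_k}$. In each interval of the grid $\ZZ/T_i$, the points allowed by the $i$th condition meet at most
$$
(1-c)\lambda_3^{n_k}+2\le(1-c/2)\lambda_3^{n_k}
$$
intervals of the grid $\ZZ/T_{i+1}$. Hence $X(\Lambda)$ has Lebesgue measure at most $Cn_k(1-c/2)^{L_k}$. Letting $k\to\infty$ finishes the proof. \qed

\end{document}
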